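\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{example}{Example}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\fL}{\mathcal{L}}
\newcommand{\fT}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\WR}{\mathbf{W}_{\mathbf{R}}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bR}{\mathrel{\mathbf{R}}}
\newcommand{\fv}{\mathit{fv}}
\newcommand{\eqa}{\stackrel{\alpha}{=}}

\title{A Short Proof of the Congruence Closure Property\\ for Valid Translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
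This paper gives a short proof of van Glabbeek's theorem that a translation valid up to a semantic equivalence is also valid up to an equivalence that is its congruence closure both on the source language and on the image of the translation. The proof lets a context and its translation act as a single map, and obtains all parts of the theorem from one maximality property. It starts from the definitions, needs no extra hypotheses, and applies unchanged to preorders.
\end{abstract}

\section{Introduction}

This paper, like \cite{vG18}, asks what can be concluded from the validity of a translation up to a semantic equivalence $\sim$ that need not be a congruence. The answer given there is the \emph{congruence closure theorem} \cite[Theorem~4]{vG18}. It says that $\sim$ can be refined, without losing validity, into an equivalence that
\begin{itemize}
\item is the congruence closure of $\sim$ on the source language,
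\item is the congruence closure of $\sim$ on the image of that language in the target, and
\item matches the classes of these two closures one to one.
\end{itemize}
My aim is a simpler proof of this theorem.

Formal notions of translation between process calculi go back to Boudol \cite{Bo85}. Van Glabbeek extended them in \cite{vG12}, and in \cite{vG18} reached a notion of validity that asks neither for $\sim$ to be a congruence nor for semantic values to be denotable by closed terms. The congruence closure theorem reconnects this notion with the congruences used in practice. It is applied to encodings of synchrony in \cite{GGLM} and to translations of the $\pi$-calculus into variants of CCS in \cite{vG22}. Both papers quote it from \cite{vG18}, and I know of no other proof.

The original proof first forms the congruence closure on the source and carries it over to the target along zigzags of related values. To establish maximality, it then carries each competing congruence back. The proof below does not move congruences between the languages. It treats source and target values as states of one automaton, whose input letters are contexts paired with their translations. The required relation is the classical state equivalence \cite{Mo56,Ne58} of that automaton.

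\paragraph{Overview of the paper}
Sections~\ref{sec:valid} and~\ref{sec:closure} recall the definitions. Section~\ref{sec:main} contains the theorem, its complete proof, and some consequences. Section~\ref{sec:reflect} is a supplement on the companion result of \cite{vG18}, the reflection of target congruences. It shows that this result needs a hypothesis on free variables, and proves it directly under that hypothesis. Sections~\ref{sec:original} and~\ref{sec:related} discuss related work. Results of \cite{vG18} are cited by their numbers in the full version on arXiv.

\section{Languages and valid translations}\label{sec:valid}

Fix a set $\X$ of variables. A \emph{language} $\fL$ has a set $\IT_\fL$ of expressions and a domain $\bV$ of values. It assigns a value $\den{E}_\fL(\rho)\in\bV$ to each expression $E$ under each \emph{valuation} $\rho:\X\to\bV$. Nothing more about languages is used before Section~\ref{sec:reflect}. In particular, binders and operators of infinite arity are allowed.

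Throughout, $\fL$ and $\fL'$ are languages with domains $\bV$ and $\bV'$, and $\sim$ is an equivalence on $\bV\cup\bV'$. As in \cite[Section~8]{vG18}, the domains are taken to be disjoint. If they overlap, one replaces $\bV'$ by a copy, on which $\sim$ behaves as on the originals. A \emph{translation} is any map $\fT:\IT_\fL\to\IT_{\fL'}$. Relations between values are lifted to valuations pointwise.

\begin{definition}[\cite{vG18}]
A relation ${\bR}\subseteq\bV'\times\bV$ is a \emph{semantic translation} if for each $v\in\bV$ there is a $w\in\bV'$ with $w\bR v$. The translation $\fT$ is \emph{correct w.r.t.}\ $\bR$ if
\[
\eta\bR\rho \quad\text{implies}\quad \den{\fT(E)}_{\fL'}(\eta)\bR\den{E}_\fL(\rho)
\]
for all $E\in\IT_\fL$, $\eta:\X\to\bV'$ and $\rho:\X\to\bV$. It is \emph{valid up to} $\sim$ if this holds for some semantic translation ${\bR}\subseteq{\sim}$. It is \emph{correct up to} $\sim$ if ${\sim}\cap(\bV'\times\bV)$ is itself such a semantic translation.
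\end{definition}

\section{Congruence closure}\label{sec:closure}

\begin{definition}[\cite{vG18}]\label{df:congruence}
An equivalence $\approx$ on $\bV$ is a \emph{congruence} for $\fL$ if $\nu\approx\rho$ implies $\den{E}_\fL(\nu)\approx\den{E}_\fL(\rho)$ for all $E\in\IT_\fL$ and $\nu,\rho:\X\to\bV$. It is a \emph{1-hole congruence} for $\fL$ if this implication holds whenever $\nu$ and $\rho$ differ in at most one variable.

A set $\bW\subseteq\bV'$ is \emph{closed under} $\fT(\fL)$ if $\den{\fT(E)}_{\fL'}(\eta)\in\bW$ for all $E\in\IT_\fL$ and $\eta:\X\to\bW$. On such a set, \emph{(1-hole) congruences for $\fT(\fL)$} are defined as above, reading $\bW$ for $\bV$ and $\den{\fT(E)}_{\fL'}$ for $\den{E}_\fL$.
\end{definition}

In either setting, the \emph{congruence closure} of $\sim$ is the largest 1-hole congruence contained in $\sim$. Its existence is not presupposed below.

Write $\rho[X\mapsto v]$ for the valuation that sends $X$ to $v$ and otherwise agrees with $\rho$. By the \emph{contexts of $\fL$} and the \emph{contexts of $\fT(\fL)$ on $\bW$} I mean, respectively, the maps
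\[
v\mapsto\den{E}_\fL(\rho[X\mapsto v]) \ \text{ on } \bV
\qquad\text{and}\qquad
w\mapsto\den{\fT(E)}_{\fL'}(\eta[X\mapsto w]) \ \text{ on } \bW,
\]
where $E\in\IT_\fL$, $X\in\X$, $\rho:\X\to\bV$ and $\eta:\X\to\bW$. A map $f$ \emph{preserves} a relation $S$ if $x\mathrel{S}y$ implies $f(x)\mathrel{S}f(y)$. In these words, Definition~\ref{df:congruence} says that a 1-hole congruence is an equivalence preserved by all contexts.

\section{The congruence closure property for valid translations}\label{sec:main}

\begin{theorem}[{\cite[Theorem~4]{vG18}}]\label{thm:main}
Let the translation $\fT$ from $\fL$ into $\fL'$ be valid up to $\sim$. Then $\fT$ is valid up to an equivalence ${\simeq}\subseteq{\sim}$ on $\bV\cup\bV'$ with the following properties.
\begin{enumerate}
\item[(1)] On $\bV$, $\simeq$ is the largest 1-hole congruence for $\fL$ contained in $\sim$.
\item[(2)] The set $\bW:=\{w\in\bV'\mid\exists v\in\bV.\ w\simeq v\}$ is closed under $\fT(\fL)$.
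\item[(3)] On $\bW$, $\simeq$ is the largest 1-hole congruence for $\fT(\fL)$ contained in $\sim$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\fT$ be correct w.r.t.\ the semantic translation ${\bR}\subseteq{\sim}$, and put $\WR:=\{w\mid\exists v.\ w\bR v\}$. Choosing a related value for each variable shows that
\[
\text{every }\rho:\X\to\bV,\text{ and every }\eta:\X\to\WR,\text{ occurs in a pair }\eta\bR\rho. \tag{$*$}
\]
So, by correctness, $\WR$ is closed under $\fT(\fL)$. Hence each choice of $E\in\IT_\fL$, $X\in\X$ and $\eta\bR\rho$ defines a map $s$ from $\bD:=\bV\cup\WR$ to itself, called a \emph{step}:
\[
s(x):=\begin{cases}
\den{E}_\fL(\rho[X\mapsto x]) & \text{if } x\in\bV,\\
\den{\fT(E)}_{\fL'}(\eta[X\mapsto x]) & \text{if } x\in\WR.
\end{cases}
\]
Call a subset of $\bD\times\bD$ \emph{stable} if all steps preserve it. For $x,y\in\bD$ define
\[
x\simeq y \quad\text{iff}\quad f(x)\sim f(y)\text{ for every composition $f$ of $n\geq0$ steps.}
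\]
This is an equivalence, because $\sim$ is. It is also \emph{the largest stable relation contained in $\sim$}. Indeed, it is contained in $\sim$ by the case $n=0$, and it is stable since $f\circ s$ is again a composition of steps. Moreover, if $S\subseteq{\sim}$ is stable, then $x\mathrel{S}y$ gives $f(x)\mathrel{S}f(y)$ for all such $f$, and so $x\simeq y$. Extend $\simeq$ to $\bV\cup\bV'$ by relating each value outside $\bD$ to itself only.

The relation $\bR$ is stable: if $w\bR v$ then $\eta[X\mapsto w]\bR\rho[X\mapsto v]$, so $s(w)\bR s(v)$ by correctness. Therefore ${\bR}\subseteq{\simeq}$. Thus $\fT$ is valid up to $\simeq$, and $\bW=\WR$, which yields (2).

By $(*)$, the restrictions of the steps to $\bV$ are exactly the contexts of $\fL$, and their restrictions to $\bW$ are exactly the contexts of $\fT(\fL)$ on $\bW$. So on either set the 1-hole congruences are exactly the stable equivalences. The restriction of $\simeq$ is one of these, as steps map the set into itself, and by maximality it includes every one that is contained in $\sim$. This yields (1) and (3).
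\end{proof}

As $\simeq$ contains $\bR$, each of its classes within $\bD$ meets both $\bV$ and $\bW$. This is the one-to-one matching mentioned in the introduction.

On $\bD$, the relation $\simeq$ is the very relation constructed in \cite{vG18}. The latter relates $x$ and $y$ iff $x\equiv_{\mathbf R}v_1\sim^{1c}_\fL v_2\equiv_{\mathbf R}y$ for some $v_1,v_2\in\bV$, where $\equiv_{\mathbf R}$ is the equivalence generated by $\bR$ and $\sim^{1c}_\fL$ is the congruence closure of $\sim$ on $\bV$. The two agree because $\simeq$ is an equivalence that contains $\equiv_{\mathbf R}$ and equals $\sim^{1c}_\fL$ on $\bV$, while every element of $\bD$ is $\equiv_{\mathbf R}$-related to an element of $\bV$.

\begin{corollary}[{\cite[Corollary~1]{vG18}}]
If, in Theorem~\ref{thm:main}, the congruence closure of $\sim$ on $\bV$ is a congruence for $\fL$, then $\fT$ is correct up to the equivalence $\simeq$ constructed above.
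\end{corollary}

\begin{proof}
The relation ${\simeq}\cap(\bV'\times\bV)$ contains $\bR$, so it is a semantic translation. Let $\eta:\X\to\bV'$ and $\rho:\X\to\bV$ satisfy $\eta\simeq\rho$. Then $\eta$ maps into $\bW$, so $(*)$ provides a $\nu$ with $\eta\bR\nu$. Now $\nu\simeq\rho$, and hence $\den{\fT(E)}_{\fL'}(\eta)\bR\den{E}_\fL(\nu)\simeq\den{E}_\fL(\rho)$ for all $E\in\IT_\fL$.
\end{proof}

In the proof of Theorem~\ref{thm:main}, the symmetry of $\sim$ serves only to make $\simeq$ symmetric. So the same proof gives a generalisation.

\begin{observation}\label{obs:preorder}
Theorem~\ref{thm:main} remains true when ``equivalence'' is replaced by ``preorder'' throughout, that is, for $\sim$, for $\simeq$, and in Definition~\ref{df:congruence}.
\end{observation}

\section{Reflecting target congruences}\label{sec:reflect}

Theorem~6 of \cite{vG18} starts from a congruence for the whole target language and extends it to the source. Unlike Theorem~\ref{thm:main}, it involves syntax, so I recall some more of the setting of \cite{vG18}.

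Write $\fv(E)$ for the set of free variables of $E$, $E[\sigma]$ for capture-avoiding substitution, and $\eqa$ for $\alpha$-convertibility. The relation $\eqa_{\fL'}$ on $\bV'$ consists of the pairs $(\den{F}_{\fL'}(\theta),\den{G}_{\fL'}(\theta))$ with $F\eqa G$. It is part of that setting that $\den{F}_{\fL'}(\theta)$ depends only on the restriction of $\theta$ to $\fv(F)$, and that
\[
\den{F[\tau]}_{\fL'}(\theta)\eqa_{\fL'}\den{F}_{\fL'}(\theta_\tau), \tag{$\dagger$}
\]
where $\theta_\tau(X)$ is $\den{\tau(X)}_{\fL'}(\theta)$ for $X$ in the domain of the substitution $\tau$, and $\theta(X)$ otherwise.

The language $\fL$ is a \emph{closed-term language} if $\bV$ is its set of closed terms and $\den{E}_\fL(\rho)=E[\rho]$. A translation $\fT$ is \emph{compositional} if it fixes variables, preserves $\eqa$, and satisfies $\fT(E[\sigma])\eqa\fT(E)[\fT\circ\sigma]$ for all $E$ and all $\sigma:\fv(E)\to\IT_\fL$. It is \emph{free-variable respecting} if always $\fv(\fT(E))\subseteq\fv(E)$.

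\begin{theorem}\label{thm:reflect}
Let $\fL$ be a closed-term language, and let $\fT$ be compositional, free-variable respecting and valid up to $\sim$. Let $\approx$ be a congruence for $\fL'$ with ${\eqa_{\fL'}}\subseteq{\approx}\subseteq{\sim}$. Then $\approx$ is the restriction to $\bV'$ of an equivalence ${\approx_\fT}\subseteq{\sim}$ on $\bV\cup\bV'$ up to which $\fT$ is correct.
\end{theorem}

\begin{proof}
If $\bV=\emptyset$, take $\approx$ itself. Otherwise let ${\bR}\subseteq{\sim}$ witness validity and fix valuations $\theta\bR\zeta$. Define $h:\bV\cup\bV'\to\bV'$ as the identity on $\bV'$, and by $h(P):=\den{\fT(P)}_{\fL'}(\theta)$ for $P\in\bV$. Correctness gives $h(P)\bR P$, so $h(x)\sim x$ for all $x$. Put
\[
x\approx_\fT y\quad\text{iff}\quad h(x)\approx h(y).
\]
This equivalence is contained in $\sim$, equals $\approx$ on $\bV'$, and relates $h(P)$ to $P$ for each $P\in\bV$. Now let $E\in\IT_\fL$, $\eta:\X\to\bV'$ and $\rho:\X\to\bV$ with $\eta\approx_\fT\rho$, that is, $\eta\approx h\circ\rho$. Let $\sigma$ be the restriction of $\rho$ to $\fv(E)$. Then
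\begin{align*}
\den{\fT(E)}_{\fL'}(\eta)
&\approx\den{\fT(E)}_{\fL'}(h\circ\rho) &&\text{as $\approx$ is a congruence}\\
&\approx\den{\fT(E)[\fT\circ\sigma]}_{\fL'}(\theta) &&\text{by $(\dagger)$, as $\fv(\fT(E))\subseteq\fv(E)$}\\
&\approx\den{\fT(E[\sigma])}_{\fL'}(\theta) &&\text{by compositionality}\\
&=h(\den{E}_\fL(\rho)).
\end{align*}
Thus $\den{\fT(E)}_{\fL'}(\eta)\approx_\fT\den{E}_\fL(\rho)$.
\end{proof}

The closing calculation follows the one in \cite{vG18}. Doing it directly modulo $\approx$ removes the need for an auxiliary semantic translation, and for Theorem~1, Lemma~2 and Postulate~2 of that paper. The hypothesis on free variables is absent from \cite[Theorem~6]{vG18}, but without it the statement fails.

\begin{example}
Let $\fL$ be the closed-term language with a single constant $c$, so $\bV=\{c\}$. Let $\fL'$ have a single unary operator $\neg$, interpreted as negation on $\bV'=\{0,1\}$. Fix $X_0\in\X$, and put $\fT(c):=\neg X_0$ and $\fT(X):=X$ for all $X\in\X$. This translation is compositional, because the only substitution with domain $\fv(c)$ is the empty one. It is valid up to the universal relation $\sim$, with ${\bR}=\bV'\times\bV$.

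Let $\approx$ be equality on $\bV'$. It is a congruence, and equals $\eqa_{\fL'}$, as there are no binders. Suppose $\fT$ is correct up to an equivalence $\approx_\fT$. Then $b\approx_\fT c$ for some $b\in\bV'$. Evaluating $\fT(c)$ under the constant valuation $b$ gives $1-b\approx_\fT c$. Hence $0\approx_\fT1$, and $\approx_\fT$ does not restrict to $\approx$.
\end{example}

Theorem~\ref{thm:main} needs no such hypothesis. It holds for every valid translation.

\section{Related work: the original proof}\label{sec:original}

The proof of Theorem~\ref{thm:main} in \cite[Sections~7 and~8]{vG18} has the following ingredients.
\begin{enumerate}
\item[(a)] The congruence closure on the source exists, because the 1-hole congruences form a complete sublattice of the lattice of equivalences.
\item[(b)] The set $\WR$ is closed under $\fT(\fL)$ (Proposition~3 there).
\item[(c)] For equivalences containing $\bR$, being a 1-hole congruence transfers from source to target and back (Proposition~4).
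\item[(d)] The equivalence $\equiv_{\mathbf R}$ is a 1-hole congruence, by lifting zigzags of values to zigzags of valuations (Theorem~3).
\item[(e)] The composite of $\equiv_{\mathbf R}$, $\sim^{1c}_\fL$ and $\equiv_{\mathbf R}$ is transitive, and is a 1-hole congruence on both sides.
\item[(f)] Any competing 1-hole congruence on $\bW$ is composed with $\equiv_{\mathbf R}$ on both sides and closed transitively. The result is shown to be a 1-hole congruence, transferred to the source, and compared with $\sim^{1c}_\fL$.
\end{enumerate}
Section~\ref{sec:main} keeps only the one-line argument for (b). The rest is replaced by the fact that $\simeq$ is maximal among all stable \emph{relations} contained in $\sim$, whether or not they are equivalences. That fact applies directly to $\bR$, to source congruences and to target congruences, so none of them has to be enlarged or combined with another. It also accounts for Observation~\ref{obs:preorder}. The original argument relies on ${\equiv_{\mathbf R}}\subseteq{\sim}$, which can fail when $\sim$ is not symmetric.

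\section{Related work: automata and syntactic congruences}\label{sec:related}

The formula defining $\simeq$ and its maximality are classical. With $\bD$ as the set of states, the steps as input letters and the $\sim$-class of a state as its output, $\simeq$ is Moore's indistinguishability of states \cite{Mo56}; see also Nerode \cite{Ne58}. In universal algebra the same construction gives the greatest congruence inside an equivalence \cite{Sl74}. Almeida, Goulet-Ouellet and Kl\'{\i}ma \cite[Lemma~3.1 and Proposition~3.4]{AGK} present it for syntactic congruences, and use it to show that these commute with inverse images under surjective homomorphisms. The latter is an analogue of Theorem~\ref{thm:main} for finitary algebras, with a function in the place of $\bR$.

Testing a translated program in a translated context is also a familiar idea. It underlies the adequacy results for compositional translations of Schmidt-Schau{\ss}, Niehren, Schwinghammer and Sabel \cite{SNSS08}. Peters and van Glabbeek \cite{PG15} analyse encodability criteria through relations on the disjoint union of source and target terms.

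What the present proof contributes is the choice of automaton. Indexing the letters by pairs $\eta\bR\rho$ makes $\bR$ stable, while by $(*)$ no context of either side is lost. Since letters are composed as maps, there is no need to know that a composite of contexts is again a context, or that $\fT$ is compositional.

\begin{thebibliography}{99}

\bibitem{AGK}
J.~Almeida, H.~Goulet-Ouellet \& O.~Kl\'{\i}ma (2021):
\emph{What makes a Stone topological algebra profinite}. arXiv:2109.07286.

\bibitem{Bo85}
G.~Boudol (1985): \emph{Notes on algebraic calculi of processes}.
In K.~Apt, editor: Logics and Models of Concurrent Systems, Springer, pp.~261--303.

\bibitem{vG12}
R.J.~van Glabbeek (2012): \emph{Musings on Encodings and Expressiveness}.
In: Proc.\ EXPRESS/SOS 2012, EPTCS 89, pp.~81--98. arXiv:1208.2750.

\bibitem{vG18}
R.J.~van Glabbeek (2018): \emph{A Theory of Encodings and Expressiveness}.
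arXiv:1805.10415. Extended abstract in: Proc.\ FoSSaCS 2018, Springer, pp.~183--202.

\bibitem{vG22}
R.J.~van Glabbeek (2022): \emph{Comparing the expressiveness of the $\pi$-calculus and CCS}.
arXiv:2203.11519.

\bibitem{GGLM}
R.J.~van Glabbeek, U.~Goltz, C.~Lippert \& S.~Mennicke:
\emph{Stronger Validity Criteria for Encoding Synchrony}. arXiv:2502.08307.

\bibitem{Mo56}
E.F.~Moore (1956): \emph{Gedanken-experiments on sequential machines}.
In: Automata Studies, Princeton University Press, pp.~129--153.

\bibitem{Ne58}
A.~Nerode (1958): \emph{Linear automaton transformations}.
Proceedings of the American Mathematical Society 9, pp.~541--544.

\bibitem{PG15}
K.~Peters \& R.J.~van Glabbeek (2015): \emph{Analysing and Comparing Encodability Criteria}.
In: Proc.\ EXPRESS/SOS 2015, EPTCS 190, pp.~46--60. arXiv:1508.06711.

\bibitem{SNSS08}
M.~Schmidt-Schau{\ss}, J.~Niehren, J.~Schwinghammer \& D.~Sabel (2008):
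\emph{Adequacy of Compositional Translations for Observational Semantics}.
In: Proc.\ 5th IFIP International Conference on Theoretical Computer Science, Springer.

\bibitem{Sl74}
J.~S{\l}omi\'nski (1974): \emph{On the greatest congruence relation contained in an equivalence relation and its applications to the algebraic theory of machines}.
Colloquium Mathematicum 29, pp.~31--43.

\end{thebibliography}
\end{document}
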